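\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\vp}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{klem}[thm]{Key Lemma}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{note}{Notation}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Which Sequences Are the $M_d$-Norms of a Multiplier?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pisier proved that the multiplier spaces $M_2(G)\supset M_3(G)\supset\cdots$ of a non-abelian free group are all distinct. We show that every strictly increasing sequence of positive numbers is exactly the sequence of norms $\|f\|_{M_d(G)}$ of a single function $f$. This holds for free groups and, more generally, whenever $G$ has a non-amenable subquotient whose amenable radical is not virtually abelian. In particular it holds for the free Burnside groups of odd exponent at least $665$. For an arbitrary non-amenable discrete group, we realize every non-decreasing positive sequence by an operator valued function, and we prove that $M_2(G)\ne M_3(G)$. We also separate the spaces $M_d(G)$ for simple Lie groups of rank one.
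\end{abstract}

\noindent{\bf Plan}

\S 0. Introduction

\S 1. Lower and upper estimates in $M_d(G)$

\S 2. Functions whose norm jumps once

\S 3. Prescribing all the norms

\S 4. The $B(H)$-valued case

\S 5. The spaces $M_2(G)$ and $M_3(G)$

\S 6. Case studies

\setcounter{section}{-1}
\section{Introduction}

Groups are discrete, except at the end of \S 6. Following Pisier \cite{P}, let $M_d(G;H)$ be the space of functions $f\colon G\to B(H)$ admitting a factorization
\[
f(t_1t_2\cdots t_d)=\xi_1(t_1)\xi_2(t_2)\cdots\xi_d(t_d)\qquad(t_1,\dots,t_d\in G),
\]
where the maps $\xi_i\colon G\to B(H_i,H_{i-1})$ are bounded, the $H_i$ are Hilbert spaces, and $H_0=H_d=H$. The norm is the infimum of $\prod_i\sup_t\|\xi_i(t)\|$. When $H=\C$ we write $M_d(G)$. Thus $M_1(G)=\ell_\infty(G)$, and $M_2(G)$ consists of the Herz--Schur multipliers. The norms increase with $d$.

Let $B_c(G)$ be the space of coefficients of representations bounded by $c$, and put $B(G)=B_1(G)$ and $UB(G)=\bigcup_cB_c(G)$. These spaces lie in every $M_d(G)$. By Bo\.zejko's theorem \cite{Bo}, $M_2(G)=B(G)$ if and only if $G$ is amenable. At the other extreme we have the following result.

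\begin{thm}[Pisier \cite{P}, Vergara \cite{V}]\label{old}
If $G$ contains a non-abelian free group, then $M_d(G)\ne M_{d+1}(G)$ for all $d$.
\end{thm}

Pisier treated $\mathbb F_\infty$ in \cite[Theorem 5.1]{P}, refining Haagerup's theorem that $M_2(\mathbb F_\infty)\ne UB(\mathbb F_\infty)$. Vergara passed to overgroups and raised the problem of reaching all non-amenable groups. Since then, Dixmier's problem has been solved for discrete groups by OpenAI \cite{O} (see also Alekseev's account \cite{Al}). That solution produces non-unitarizable representations, but it does not compare the spaces $M_d(G)$ with each other.

We will weaken the hypothesis of Theorem \ref{old} and strengthen its conclusion.

\begin{defn}
A group $G$ belongs to the class $\mathcal C$ if some quotient $G_0$ of a subgroup of $G$ has a normal subgroup $N$ such that $N$ is amenable, $N$ is not virtually abelian, and $G_0/N$ is not amenable.
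\end{defn}

The class $\mathcal C$ contains the groups of Theorem \ref{old}, because $\mathbb F_\infty$ maps onto $\mathbb F_2\times(\Z\wr\Z)$. It also contains many groups without free subgroups, including the free Burnside groups $B(m,n)$ with $m\ge2$ and $n\ge665$ odd (see \S 6). Here is our main result.

\begin{thm}\label{main}
Let $G\in\mathcal C$. For every sequence $0<a_1<a_2<\cdots$ there is a function $f\colon G\to\C$ such that
\[
\|f\|_{M_d(G)}=a_d\qquad\text{for all }d\ge1 .
\]
\end{thm}

Since the norms of any function form a non-decreasing sequence, this describes all the possibilities apart from the question of ties. The statement is new even for free groups.

\begin{cor}\label{cor}
If $G\in\mathcal C$, then for all $d\ge1$ and $c\ge1$
\[
M_d(G)\ne M_{d+1}(G),\qquad \bigcap_kM_k(G)\ne UB(G),\qquad\bigcap_{c'>c}B_{c'}(G)\ne B_c(G).
\]
In particular, a group $\Gamma$ is amenable if and only if $G=\Gamma\times(\Z\wr\Z)$ satisfies $M_d(G)=M_{d+1}(G)$ for some $d$.
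\end{cor}

In two situations, non-amenability is the only hypothesis we need.

\begin{thm}\label{op}
A group $G$ is non-amenable if and only if, for every sequence $0<a_1\le a_2\le\cdots$, there is $F\colon G\to B(\ell_2)$ such that $\|F\|_{M_d(G;\ell_2)}=a_d$ for all $d\ge1$.
\end{thm}

\begin{thm}\label{two}
A group $G$ is amenable if and only if $M_2(G)=M_3(G)$.
\end{thm}

As $B(G)\subset UB(G)\subset M_3(G)$, Theorem \ref{two} sharpens both Bo\.zejko's theorem and Haagerup's. We have not been able to settle the remaining case.

\medskip
\noindent{\bf Question.} Is $M_d(G)\ne M_{d+1}(G)$ for every non-amenable $G$ and every $d\ge3$?
\medskip

For instance, the non-amenable Tarski monsters are outside $\mathcal C$. For them we obtain only Theorems \ref{op} and \ref{two}.

\begin{rem}
Several ingredients come from earlier work. The assignment of each edge of a Cayley graph to one of its ends, with few edges at each vertex, underlies the method of Littlewood functions. The idea of combining it with random matrices whose small pieces are controlled is that of \cite{O}. Alternating diagonal matrices with a flat unitary is the device of Junge's lemma \cite[Lemma 5.5]{P}. Monod and Ozawa \cite{MO} used amenable normal subgroups to treat Dixmier's problem for wreath products and certain Burnside groups. Lemma \ref{tele} resembles the hybrid argument of \cite{BBBV}.

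The new point is to build a unitary together with a chain of projections, along which a group element can move a vector by at most one step, up to a small error. This determines exactly how many factors are needed to detect a given power of the unitary.
\end{rem}

The paper is arranged as follows. In \S 1 we prove one lower and one upper estimate, and in \S 2 we construct functions for which they match. Theorem \ref{main} is deduced in \S 3 by a fixed point argument. Theorems \ref{op} and \ref{two} are proved in \S 4 and \S 5. In \S 6 we give examples, and we show that Haagerup's method of spherical functions separates consecutive spaces for Lie groups of rank one.

\section{Lower and upper estimates in $M_d(G)$}

We use freely two facts from \cite[\S\S 2--4]{P}. The spaces $M_d(G;H)$ are complete. A sum of factorizable functions on $G^d$ is factorizable, with norm at most the sum of the norms.

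We first dispose of subquotients. The assertion on quotients is in \cite{P}, and the one on subgroups is Vergara's \cite[Lemma 2.1]{V}. We recall the argument because we also need operator values.

\begin{lem}\label{transfer}
Composition with a quotient homomorphism, and extension by zero from a subgroup, preserve all the norms of the spaces $M_d(\,\cdot\,;H)$.
\end{lem}

\begin{proof}
For a quotient, compose the factors with the quotient map in one direction, and with a section in the other. For a subgroup $K\subset G$, restriction of the factors gives one inequality. For the other, choose a section $\sigma\colon G/K\to G$ with $\sigma(K)=e$, and set
\[
\tilde\xi_i(t)(\delta_x\otimes h)=\delta_{tx}\otimes\xi_i\big(\sigma(tx)^{-1}t\sigma(x)\big)h\qquad(x\in G/K).
\]
The compression of $\tilde\xi_1(t_1)\cdots\tilde\xi_d(t_d)$ to $\delta_K\otimes H$ is the value of the extension at $t_1\cdots t_d$.
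\end{proof}

\begin{note}
Let $\lambda$ be the left regular representation, $L(G)$ the von Neumann algebra it generates, and $\tau$ the canonical trace. We regard $G$ as a subset of $L(G)$ and identify $\ell_2(G)$ with $L_2(L(G),\tau)$. For $x\in\C[G]$ we write $\langle f,x\rangle=\sum_tf(t)x(t)$.

Given an amenable subgroup $N\subset G$ and $m\ge0$, let $\W_m\subset L(G)$ be the set of products
\begin{equation}\label{word}
x=b_0S_1b_1\cdots S_mb_m .
\end{equation}
Here $S_l$ is a diagonal $k_l\times k_l$ matrix with diagonal entries $S_l(i)\in G$, $b_l$ is a $k_l\times k_{l+1}$ matrix over $L(N)$ of norm at most $1$, and $k_0=k_{m+1}=1$.
\end{note}

Clearly $\W_m\W_k\subset\W_{m+k}$ and $\W_m\subset\W_{m+1}$. Moreover, if $p_1,\dots,p_r$ are orthogonal projections in $L(N)$, then
\begin{equation}\label{sum}
x_1,\dots,x_r\in\W_m\quad\Longrightarrow\quad\sum_jp_jx_jp_j\in\W_m .
\end{equation}
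This is obvious for $m=0$. For $m\ge1$, juxtapose the rows $p_jb_0^{(j)}$, stack the columns $b_m^{(j)}p_j$, and take direct sums of the other factors.

\begin{lem}\label{lower}
Let $y\in L(G)$ and $f(t)=\tau(y^*t)$. Then
\[
|\tau(y^*x)|\le\|f\|_{M_{m+2}(G)}\qquad\text{for all }x\in\W_m .
\]
\end{lem}

\begin{proof}
By Kaplansky's density theorem, we may assume that each $b_l$ in \eqref{word} is a finite sum $\sum_{s\in N}b_l(s)s$, with scalar matrices $b_l(s)$. For a non-empty finite set $\Phi\subset N$, put
\[
b_l^\Phi=|\Phi|^{-1}\sum_{u,v\in\Phi}b_l(uv^{-1})\,uv^{-1},\qquad
\beta_l=[b_l(uv^{-1})]_{u,v\in\Phi}.
\]
Along a F\o lner net, $b_l^\Phi$ tends to $b_l$ coefficientwise, with support inside that of $b_l$. The scalar matrix $\beta_l$ is a compression of $b_l$ acting on $\ell_2(N)$, so $\|\beta_l\|\le1$.

Consider a factorization $f(t_0\cdots t_{m+1})=\xi_0(t_0)\cdots\xi_{m+1}(t_{m+1})$. Let $\Xi_0$ be the row $|\Phi|^{-1/2}[\xi_0(u)]_{u\in\Phi}$, let $\Xi_{m+1}$ be the column $|\Phi|^{-1/2}[\xi_{m+1}(v^{-1})]_{v\in\Phi}$, and set
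\[
\Xi_l=\bigoplus_{i=1}^{k_l}|\Phi|^{-1}\big[\xi_l(v^{-1}S_l(i)u)\big]_{v,u\in\Phi}\qquad(1\le l\le m).
\]
In all cases $\|\Xi_l\|\le\sup_t\|\xi_l(t)\|$. Expanding both sides, we find
\[
\langle f,\,b_0^\Phi S_1b_1^\Phi\cdots S_mb_m^\Phi\rangle
=\Xi_0(\beta_0\otimes1)\Xi_1(\beta_1\otimes1)\cdots\Xi_m(\beta_m\otimes1)\Xi_{m+1}.
\]
The left side tends to $\tau(y^*x)$, and the lemma follows.
\end{proof}

\begin{lem}\label{tele}
Let $\pi\colon G\to B(H)$ be a unitary representation, and let $Q_1,\dots,Q_m$ be orthogonal projections (not assumed to commute) such that
\[
\|Q_{j+1}\pi(t)(1-Q_j)\|\le\eta\qquad(t\in G,\ 1\le j<m).
\]
\begin{itemize}
\item[\rm(i)] If $m\ge2$, the function $t\mapsto Q_m\pi(t)(1-Q_1)$ has norm at most $(m-1)\eta$ in $M_{m-1}(G;H)$.
\item[\rm(ii)] Let $u,v$ be unit vectors with $\|Q_1\pi(t)u\|\le\eta$ and $\|(1-Q_m)\pi(t)v\|\le\eta$ for all $t$. Then $t\mapsto\langle\pi(t)u,v\rangle$ has norm at most $(m+1)\eta$ in $M_{m+1}(G)$.
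\end{itemize}
\end{lem}

\begin{proof}
Write $E_j=1-Q_j$ and $L_j=\pi(t_j)$. Inserting $1=Q_j+E_j$ for $j=1,\dots,m$ in turn gives
\begin{align*}
L_{m-1}\cdots L_1={}&L_{m-1}\cdots L_1Q_1\\
&+\sum_{j=1}^{m-1}L_{m-1}\cdots L_{j+1}\,(Q_{j+1}L_jE_j)\,(L_{j-1}E_{j-1})\cdots(L_1E_1)\\
&+E_m(L_{m-1}E_{m-1})\cdots(L_1E_1).
\end{align*}
For $m=1$ this reads $1=Q_1+E_1$. Each term of the middle sum is a factorization in the variables $t_{m-1},\dots,t_1$, in which one factor has norm at most $\eta$ and the others are contractions.

Multiplication by $Q_m$ on the left and by $E_1$ on the right kills the first and last terms, which proves (i). For (ii), apply the identity to $\pi(t_0)u$ and take the inner product with $\pi(t_m)^*v$. The first term now contains the small factor $Q_1\pi(t_0)u$, and the last contains the small factor $E_m\pi(t_m)^*v$. We obtain $m+1$ factorizations in $t_m,\dots,t_0$, each of norm at most $\eta$.
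\end{proof}

\section{Functions whose norm jumps once}

We begin with two standard facts, of the kind used in \cite{O,Al}.

\begin{lem}\label{orient}
Let $\Gamma$ be non-amenable and let $\kappa>0$. For all large $n$ there are $\gamma_1,\dots,\gamma_n\in\Gamma$ and sets $A_\gamma,B_\gamma\subset\{1,\dots,n\}$ $(\gamma\in\Gamma)$, each with at most $\kappa n$ elements, such that
\[
i\notin A_\gamma\quad\Longleftrightarrow\quad i\in B_{\gamma\gamma_i}.
\]
\end{lem}

\begin{proof}
Kesten's criterion, followed by taking a convolution power, gives a finitely supported probability measure of convolution norm less than $\kappa/2$. For all large $n$ we can approximate it in $\ell_1$ by a measure $n^{-1}\sum_i\delta_{\gamma_i}$, with repetitions allowed. Then the operator
\[
(Th)(\gamma)=\sum_i\big(h(\gamma\gamma_i)+h(\gamma\gamma_i^{-1})\big)
\]
has norm less than $\kappa n$ on $\ell_2(\Gamma)$. On each left coset of the countable group generated by the $\gamma_i$, choose a strictly positive square summable function $h_0$, and put $h=\sum_{k\ge0}(\kappa n)^{-k}T^kh_0$. Then $h>0$ and $Th\le\kappa nh$ everywhere. Hence the sets
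\[
A_\gamma=\{i: h(\gamma\gamma_i)\ge h(\gamma)\},\qquad B_\gamma=\{i:h(\gamma\gamma_i^{-1})>h(\gamma)\}
\]
have the required properties.
\end{proof}

\begin{lem}\label{random}
For $0<\eta<1$ there is $0<\kappa\le\eta^2$ such that, for all large $n$, some unitary $n\times n$ matrix $w$ has the following property: each submatrix with at most $\kappa n$ rows and at most $\kappa n$ columns has norm at most $\eta$.
\end{lem}

\begin{proof}
Choose $\kappa\le\eta^2$ with $2\kappa\log(9e/\kappa)<\eta^2/8$, and let $r=\lfloor\kappa n\rfloor$. In the unit sphere of each $r$-dimensional coordinate subspace of $\mathbb R^n$, take a $1/4$-net with at most $9^r$ points. The union $\Sigma$ of these nets has at most $\binom nr9^r\le(9e/\kappa)^{\kappa n}$ points.

If $w$ is a Haar distributed orthogonal matrix and $u,v$ are unit vectors, the event $|\langle wu,v\rangle|>\eta/2$ has probability at most $2e^{-n\eta^2/8}$. So for large $n$, some $w$ satisfies $|\langle wu,v\rangle|\le\eta/2$ for all $u,v\in\Sigma$. Finally, the norm of a matrix is at most twice its maximum on a pair of $1/4$-nets.
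\end{proof}

Let $N$ be normal in $G$. We call a non-zero system of matrix units $(e_{ij})_{i,j\le n}$ in $L(N)$ \emph{stable} if $se_{11}s^{-1}$ is equivalent to $e_{11}$ in $L(N)$ for every $s\in G$. Its unit is the projection $p=\sum_ie_{ii}$.

\begin{klem}\label{key}
Let $\Gamma$ be non-amenable and let $0<\eta<1$. There is $n_0=n_0(\Gamma,\eta)$ with the following property. Suppose that $G/N=\Gamma$ with $N$ amenable, and that $L(N)$ contains a stable system of matrix units of size $n\ge n_0$, with unit $p$. Then there is a unitary $U$ of $pL(G)p$, belonging to $\W_1$, such that for every $m\ge1$ the function $f(t)=\tau(U^{*m}t)/\tau(p)$ satisfies
\[
\|f\|_{M_{m+1}(G)}\le(m+1)\eta,\qquad\|f\|_{M_d(G)}=1\quad(d\ge m+2).
\]
\end{klem}

\begin{proof}
Take $\kappa$ from Lemma \ref{random}, and take $n_0$ so large that both preceding lemmas apply to all $n\ge n_0$. We keep their notation.

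\smallskip\noindent\emph{Step 1: The unitary.}
Lift $\gamma_i$ to $s_i\in G$. By stability there is $v_i\in L(N)$ with $v_iv_i^*=e_{ii}$ and $v_i^*v_i=s_ie_{ii}s_i^{-1}$. Then $v_is_i$ is a unitary of $e_{ii}L(G)e_{ii}$, so
\[
D=\sum_iv_is_i,\qquad W=\sum_{i,j}w_{ij}e_{ij},\qquad U=DW
\]
are unitaries of $pL(G)p$. The element $U$ is the product of the row $(v_i)$, the diagonal matrix $(s_i)$ and the column $(e_{ii}W)$. Hence $U\in\W_1$ and $U^m\in\W_m$. By Lemma \ref{lower}, $\|f\|_{M_{m+2}(G)}\ge1$.

Let $H=\ell_2(G)p$, on which $G$ acts by $\lambda$, and let $\Omega=\tau(p)^{-1/2}p$. For $a\in pL(G)p$, denote by $R_a$ the operator of right multiplication by $a$ on $H$. The unitary $R=R_U=R_WR_D$ commutes with $\lambda$, and
\[
f(t)=\langle\lambda(t)\Omega,R^m\Omega\rangle .
\]
In particular $\|f\|_{M_d(G)}\le1$ for all $d$. It remains to estimate the norm in $M_{m+1}(G)$.

\smallskip\noindent\emph{Step 2: Thin projections.}
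View $\gamma\in\Gamma$ as a coset of $N$ and put $H_\gamma=\ell_2(\gamma)p$. Then $H$ is the orthogonal sum of the spaces $H_\gamma e_{ii}$. For $I\subset\{1,\dots,n\}$, write $e_I=\sum_{i\in I}e_{ii}$. Given a family $Z=(Z_\gamma)$ of subsets with $|Z_\gamma|\le\kappa n$, let $T_Z$ be the projection onto $\bigoplus_\gamma H_\gamma e_{Z_\gamma}$. We call such projections \emph{thin}. Conjugation by $\lambda(t)$ only permutes the cosets, so it preserves thinness.

On $H_\gamma$, the operator $T_ZR_W^*T_{Z'}$ is right multiplication by $e_{Z'_\gamma}W^*e_{Z_\gamma}$. Lemma \ref{random} therefore gives
\begin{equation}\label{thin1}
\|T_ZR_W^*T_{Z'}\|\le\eta .
\end{equation}
The vector $\lambda(t)\Omega$ lies in the single space $H_{tN}$. Since
\[
\|te_I\|_2^2=\|tW^*e_I\|_2^2=\tau(p)|I|/n
\]
and $\kappa\le\eta^2$, we also have
\begin{equation}\label{thin2}
\|T_Z\lambda(t)\Omega\|\le\eta,\qquad\|T_ZR_W^*\lambda(t)\Omega\|\le\eta .
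\end{equation}
Finally, $R_D$ maps $H_\gamma e_{ii}$ onto $H_{\gamma\gamma_i}e_{ii}$. Thus Lemma \ref{orient} says that
\begin{equation}\label{flip}
R_D(1-T_A)R_D^*=T_B .
\end{equation}

\smallskip\noindent\emph{Step 3: The chain.}
Define $Q_j=R^j(1-T_A)R^{-j}$. By \eqref{flip}, $Q_1=R_WT_BR_W^*$. As $R$ commutes with $\lambda$, \eqref{thin1} yields
\begin{equation}\label{chain}
\|Q_{j+1}\lambda(t)(1-Q_j)\|=\|Q_1\lambda(t)T_A\|
=\|T_BR_W^*\,\lambda(t)T_A\lambda(t)^*\|\le\eta .
\end{equation}
Similarly, \eqref{thin2} yields
\begin{equation}\label{ends}
\|Q_1\lambda(t)\Omega\|\le\eta,\qquad
\|(1-Q_m)\lambda(t)R^m\Omega\|=\|T_A\lambda(t)\Omega\|\le\eta .
\end{equation}
Now apply Lemma \ref{tele}(ii) with $u=\Omega$ and $v=R^m\Omega$.
\end{proof}

\section{Prescribing all the norms}

If we place the functions of the Key Lemma in orthogonal corners of $L(G)$, their norms add.

\begin{pro}\label{steps}
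Let $N$ be an amenable normal subgroup of $G$. Assume that $N$ is not virtually abelian and that $G/N$ is not amenable. Given positive numbers $\vp_2,\vp_3,\dots$, there are functions $f_1,f_2,\dots$ on $G$ such that
\begin{itemize}
\item[\rm(i)] $\|f_j\|_{M_{j-1}(G)}\le\vp_j$ for all $j\ge2$;
\item[\rm(ii)] $\|c_1f_1+\cdots+c_df_d\|_{M_d(G)}=c_1+\cdots+c_d$ for all $d\ge1$ and all $c_j\ge0$.
\end{itemize}
\end{pro}

\begin{proof}
By Kaniuth's theorem \cite{K}, $L(N)$ is of type I only if $N$ is virtually abelian. So the central projection $z$ supporting the type II$_1$ part of $L(N)$ is non-zero. It is fixed by all automorphisms of $L(N)$. Choose orthogonal projections $p_j\in L(N)$, $j\ge1$, with center valued traces $2^{-j}z$.

For any $n$, $p_j$ is the unit of a system of $n\times n$ matrix units. Such a system is stable. Indeed, $e_{11}$ and $se_{11}s^{-1}$ both have center valued trace $2^{-j}z/n$, so they are equivalent.

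We will choose a unitary $y_j$ of $p_jL(G)p_j$ and set
\[
f_j(t)=\tau(y_j^*t)/\tau(p_j).
\]
This is a coefficient of $\lambda$ with unit vectors, so all its norms are at most $1$. Take $y_1=p_1$. For $j\ge3$, take $y_j=U^{j-2}\in\W_{j-2}$, where $U$ is given by the Key Lemma with $p=p_j$ and $(j-1)\eta\le\vp_j$.

For $j=2$, split $p_2$ into $k$ projections $q_i\in L(N)$ of equal trace, and consider $y=\sum_i\pm q_i$ with independent random signs. We have $|\tau(q_it)|\le\tau(p_2)/k$ and $\sum_t|\tau(q_it)|^2=\tau(p_2)/k$. Therefore
\[
\mathbb E\sum_t|\tau(y^*t)|^4\le3\sum_t\Big(\sum_i|\tau(q_it)|^2\Big)^2\le3\tau(p_2)^3/k .
\]
For large $k$, some choice of signs gives $y_2\in\W_0$ with $\|f_2\|_\infty\le\vp_2$. This proves (i).

In (ii), the upper bound is the triangle inequality. The lower bound for $d=1$ follows from $f_1(e)=1$. For $d\ge2$, the element $x=y_1+\cdots+y_d$ belongs to $\W_{d-2}$ by \eqref{sum}. With $y=\sum_{j\le d}c_jy_j/\tau(p_j)$ we have $\tau(y^*x)=\sum_{j\le d}c_j$, and Lemma \ref{lower} applies.
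\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{transfer}, we may assume that $G$ is as in Proposition \ref{steps}. Put $a_0=0$ and $\Delta_j=a_j-a_{j-1}>0$, and apply the proposition with
\[
\vp_j=2^{-j-2}\Delta_j^{-1}\min_{i\le j}\Delta_i .
\]
Let $\mathcal K=\prod_{j\ge1}[0,2\Delta_j]$ with the product topology. For $c\in\mathcal K$, let $g_c=\sum_jc_jf_j$. By (i), this series converges in each $M_d(G)$, uniformly in $c$. Hence
\[
r_d(c)=\|g_c\|_{M_d(G)}-(c_1+\cdots+c_d)
\]
is continuous on $\mathcal K$. By (i) and (ii),
\[
|r_d(c)|\le\sum_{j>d}2\Delta_j\vp_j\le\tfrac12\min(\Delta_d,\Delta_{d+1}).
\]
Setting $r_0=0$, we see that the formula
\[
\Psi(c)_d=\Delta_d-r_d(c)+r_{d-1}(c)
\]
defines a continuous map of the compact convex set $\mathcal K$ into itself. By the Schauder--Tychonoff theorem it has a fixed point $c$. Summing the first $d$ equations gives $c_1+\cdots+c_d=a_d-r_d(c)$, that is, $\|g_c\|_{M_d(G)}=a_d$.
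\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $M_d(G)=M_{d+1}(G)$, the two norms are equivalent by the open mapping theorem. This is impossible, since $a_{d+1}/a_d$ can be arbitrarily large.

By \cite[\S 2]{P}, the condition $\sup_dc^{-d}\|f\|_{M_d(G)}<\infty$ is necessary for $f\in B_c(G)$, and $\sum_dc^{-d}\|f\|_{M_d(G)}<\infty$ is sufficient. The choices $a_d=d!$ and $a_d=d\,c^d$ thus give the other two inequalities.

Finally, $\Gamma\times(\Z\wr\Z)$ belongs to $\mathcal C$ if $\Gamma$ is non-amenable. Otherwise it is amenable, and Bo\.zejko's theorem applies.
\end{proof}

\section{The $B(H)$-valued case}

The subgroup $N$ was needed to supply matrix units. With operator values, the matrices can be supplied from outside the group.

\begin{lem}\label{opstep}
Let $\Gamma$ be countable and non-amenable, let $m\ge2$ and let $0<\eta<1$. There are a separable Hilbert space $H$ and $F\colon\Gamma\to B(H)$ such that
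\[
\|F\|_{M_{m-1}(\Gamma;H)}\le(m-1)\eta,\qquad 1-2\eta\le\|F\|_{M_d(\Gamma;H)}\le1\quad(d\ge m).
\]
\end{lem}

\begin{proof}
Fix $n\ge n_0(\Gamma,\eta)$. Let $N$ be the symmetric group on $n+1$ letters, so that $\C[N]$ contains a copy $\mathcal A$ of the $n\times n$ matrices. We run the proof of the Key Lemma for $\Gamma\times N$, with $s_i=\gamma_i$ and $v_i=e_{ii}$. Put
\[
F(t)=Q_m\lambda(t)(1-Q_1)\qquad(t\in\Gamma).
\]
All the norms of $F$ are at most $1$. The estimate in $M_{m-1}(\Gamma;H)$ follows from \eqref{chain} and Lemma \ref{tele}(i).

Here $U=\sum_ie_{ii}W\gamma_i$, so $U^m=\sum_{t\in\Gamma}x_tt$ with $x_t\in\mathcal A$. For any factorization of $F$ of length $m$,
\[
\sum_tx_t\otimes F(t)=\prod_{l=1}^m\Big[\Big(\sum_ie_{ii}\otimes\xi_l(\gamma_i)\Big)(W\otimes1)\Big].
\]
Hence $\|\sum_tx_t\otimes F(t)\|\le\|F\|_{M_m(\Gamma;H)}$.

The left multiplications $\lambda(a)$, $a\in\mathcal A$, commute with $\lambda(\Gamma)$, with $R$ and with the thin projections. So they commute with the $Q_j$ and with the $F(t)$. The map $a\otimes T\mapsto\lambda(a)T$ is a $*$-homomorphism on $\mathcal A\otimes\lambda(\mathcal A)'$, and is therefore contractive. Consequently
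\[
\|F\|_{M_m(\Gamma;H)}\ge\|Q_m\lambda(U^m)(1-Q_1)\|
\ge|\langle\lambda(U^m)(1-Q_1)\Omega,\,Q_mR^m\Omega\rangle| .
\]
Since $\lambda(U^m)\Omega=R^m\Omega$, \eqref{ends} shows that the last quantity is at least $1-2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{op}]
If $G$ is amenable, then $M_2(G;\ell_2)$ consists of operator coefficients of unitary representations \cite[\S 4]{P}, so no unbounded sequence occurs.

If $G$ is non-amenable, it has a countable non-amenable subgroup. By Lemma \ref{transfer} we may thus assume $G$ countable. For $m,k\ge2$, Lemma \ref{opstep} gives a function $F_{m,k}$ whose $M_d$-norm is at most $a_1/a_m$ when $d<m$, and lies in $[1-1/k,1]$ when $d\ge m$. Set
\[
F(t)=a_1\oplus\bigoplus_{m,k}a_mF_{m,k}(t).
\]
The $M_d$-norm of a direct sum is the supremum of the norms of the summands. One inequality follows by compression, and the other by taking direct sums of normalized factorizations. Thus $\|F\|_{M_d(G;\ell_2)}=a_d$.
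\end{proof}

\section{The spaces $M_2(G)$ and $M_3(G)$}

For Herz--Schur multipliers we have another upper estimate at our disposal (see \cite[\S 2]{P}): every finitely supported $f$ satisfies
\begin{equation}\label{litt}
\|f\|_{M_2(G)}\le\Big\|\sum_t|f(t)|^2\lambda(t)\Big\|^{1/2}.
\end{equation}
To exploit it we need families of group elements with small convolution norm. Bounds of this type were studied by Thom \cite{T} and by Gerasimova, Gruber, Monod and Thom \cite{GGMT}. The next lemma serves only as a tool, and we claim no priority for it. Its proof uses the functions $F_{d,n}$ of \cite[\S 5]{P}.

\begin{lem}\label{sparse}
Let $G$ be non-amenable and let $\vp>0$. There is a finite family $s_1,\dots,s_n$ in $G$, with repetitions allowed, such that $\|\sum_i\lambda(s_i)\|\le\vp n^{2/3}$.
\end{lem}

\begin{proof}
Let $\alpha_0$ be the infimum of $\log\|\sum_i\lambda(s_i)\|/\log n$ over all families of size $n\ge2$. By Kesten's criterion, $\alpha_0<1$. Taking products of a family with itself, we obtain, for each $\alpha>\alpha_0$, arbitrarily large families of norm at most $n^\alpha$. It therefore suffices to show that $\alpha_0\le5/8$.

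Fix $\alpha_0<\alpha<1$. Passing to a subfamily does not increase the norm, since the matrices involved have non-negative entries. By Bertrand's postulate, there are thus arbitrarily large primes $q$ and families $(s_i)_{i\in\Z/q\Z}$ of norm at most $2q^\alpha$. For $\mathbf i\in(\Z/q\Z)^9$, put
\[
s_{\mathbf i}=s_{i_1}\cdots s_{i_9},\qquad P(\mathbf i)=i_1i_2+i_2i_3+\cdots+i_8i_9 .
\]
Let $\omega$ be a primitive $q$-th root of unity, and let $Y_k=\sum_{\mathbf i}\omega^{kP(\mathbf i)}\lambda(s_{\mathbf i})$.

We have $\|Y_0\|\le2^9q^{9\alpha}$. For $k\ne0$, the matrix $[\omega^{kij}]_{i,j}$ has norm $q^{1/2}$. The operator $Y_k$ is obtained by alternating nine copies of the diagonal unitary $(\lambda(s_i))$ with eight copies of this matrix, and multiplying by a row and a column of ones. Hence $\|Y_k\|\le q^5$.

Choose $c$ such that $P(\mathbf i)=c$ has at least $q^8$ solutions. Then
\[
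\Big\|\sum_{P(\mathbf i)=c}\lambda(s_{\mathbf i})\Big\|
=\Big\|\frac1q\sum_{k=0}^{q-1}\omega^{-kc}Y_k\Big\|\le2^9q^{9\alpha-1}+q^5 .
\]
Letting $q\to\infty$ and then $\alpha\to\alpha_0$, we get $\alpha_0\le\max\{(9\alpha_0-1)/8,\,5/8\}$. As $\alpha_0<1$, we have $(9\alpha_0-1)/8<\alpha_0$, and so $\alpha_0\le5/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
If $G$ is amenable, both spaces equal $B(G)$. Otherwise take $s_1,\dots,s_n$ from Lemma \ref{sparse}. Let $\nu(t)$ be the number of triples $(i,j,k)$ with $s_is_js_k=t$, and let $\omega$ be a primitive $n$-th root of unity. With independent random signs $\sigma_i,\sigma'_j,\sigma''_k$, put
\[
x=n^{-2}\sum_{i,j,k}\sigma_i\sigma_j'\sigma_k''\,\omega^{ij+jk}\,s_is_js_k\in\C[G].
\]
As in \cite[Lemma 5.5]{P}, we have $|\langle f,x\rangle|\le\|f\|_{M_3(G)}$ for all $f$. Indeed, $\langle f,x\rangle$ is the product of the row $(n^{-1/2}\sigma_i\xi_1(s_i))$, the diagonal matrix $(\sigma'_j\xi_2(s_j))$ and the column $(n^{-1/2}\sigma''_k\xi_3(s_k))$, separated by two copies of the unitary $n^{-1/2}[\omega^{ij}]$.

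Khintchine's inequality, applied in each of the three sets of signs, gives $\mathbb E|x(t)|\ge2^{-3/2}n^{-2}\nu(t)^{1/2}$. Since $\sum_t\nu(t)=n^3$, we can fix the signs so that
\[
\sum_t\nu(t)^{1/2}|x(t)|\ge2^{-3/2}n .
\]
Choose $f$ with $|f|=\nu^{1/2}$ and $f(t)x(t)\ge0$ for all $t$. Then $\|f\|_{M_3(G)}\ge2^{-3/2}n$, whereas \eqref{litt} gives
\[
\|f\|_{M_2(G)}\le\Big\|\sum_i\lambda(s_i)\Big\|^{3/2}\le\vp^{3/2}n .
\]
Since $\vp$ is arbitrary, the two norms are not equivalent, and $M_2(G)\ne M_3(G)$.
\end{proof}

\section{Case studies}

We first check that $\mathcal C$ contains two classical families of non-amenable groups without free subgroups.

\begin{exm}[Burnside groups]
Let $m\ge2$ and let $n\ge665$ be odd. The group $B(2,n)$ is non-amenable by Adian \cite{A}, and it contains $B(\infty,n)$ by Shirvanyan \cite{Sh}. Let $\ell$ be a prime divisor of $n$, and let $N$ be the direct sum of countably many copies of the Heisenberg group over $\Z/\ell\Z$. This group is locally finite, has exponent $\ell$, and is not virtually abelian. The product $B(2,n)\times N$ is countable of exponent $n$, so it is a quotient of $B(\infty,n)$. Hence $B(m,n)\in\mathcal C$.
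\end{exm}

\begin{exm}[Monod's group]
Let $G$ be the group of piecewise projective homeomorphisms of the line, shown in \cite{M} to be non-amenable. Its germs at $\pm\infty$ are affine, so its second derived subgroup consists of compactly supported maps. Hence $G$ has a finitely generated non-amenable subgroup $\Gamma$ supported in a bounded interval, which we may take inside $(-\infty,0)$.

Let $b$ fix $(-\infty,0]$ and act by $x\mapsto2x$ on $[0,\infty)$. Conjugating a non-trivial element of $\Gamma$ by a large translation, we get $a\ne e$ supported in an interval $(r,2r)$ with $r>0$. Then $a$ and $b$ generate a copy of $\Z\wr\Z$ supported in $[0,\infty)$. So $G\supset\Gamma\times(\Z\wr\Z)$, and $G\in\mathcal C$.
\end{exm}

Because $n_0$ depends only on $\Gamma$ and $\eta$, the Key Lemma can also be used with finite normal subgroups.

\begin{pro}
Let $G$ be residually finite. Suppose that $G$ has a normal subgroup $N$, not virtually abelian, with $G/N$ non-amenable. Then $M_d(G)\ne M_{d+1}(G)$ for all $d\ge2$.
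\end{pro}

\begin{proof}
For $K$ normal of finite index in $G$, the group $N_K=N/(N\cap K)$ is finite and normal in $G/(N\cap K)$, with quotient $G/N$. Suppose that the irreducible representations of all the $N_K$ had degree at most $k$. Then $\C[N]$, and hence $L(N)$, would satisfy the Amitsur--Levitzki identity of degree $2k$. So $L(N)$ would be of type I, contrary to Kaniuth's theorem.

Thus arbitrarily large degrees $n$ occur. The sum of all the $n\times n$ blocks of $\C[N_K]$ is invariant under automorphisms, and any unital system of $n\times n$ matrix units in it is stable. The Key Lemma with $m=d-1$, together with Lemma \ref{transfer}, shows that the two norms are not equivalent.
\end{proof}

This applies, for example, to $\Gamma\times\Gamma$ for any residually finite non-amenable $\Gamma$.

We conclude with spherical functions. In \cite[\S 3]{P} it is suggested that Haagerup's argument could at best separate $M_d$ from $M_{2d}$. It turns out to separate consecutive spaces, because one factor can be saved in the convolution inequality \cite[(3.1)]{P}. For $x\in\C[G]$, let $\|x\|_{X_d}$ be the supremum of $|\langle f,x\rangle|$ over the unit ball of $M_d(G)$. By \cite[\S 3]{P}, $M_d(G)$ is isometrically the dual of $\C[G]$ for this norm.

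\begin{lem}\label{conv}
For $a,b\ge2$ and $x,y\in\C[G]$, we have
\[
\|x*y\|_{X_{a+b-1}}\le\|x\|_{X_a}\|y\|_{X_b}.
\]
\end{lem}

\begin{proof}
Let $f$ have a factorization by contractions $\xi_1,\dots,\xi_{a+b-1}$. Let $E$ be the projection of $H_{a-1}$ onto the closed span of the vectors $(\xi_1(t_1)\cdots\xi_{a-1}(t_{a-1}))^*1$. The vector $E\xi_a(t_a)\cdots\xi_{a+b-1}(t_{a+b-1})1$ depends only on $t=t_a\cdots t_{a+b-1}$; call it $\psi(t)$.

For each $t$ and each unit vector $h$, the function $u\mapsto\langle\psi(tu),h\rangle$ is in the unit ball of $M_b(G)$. So $\zeta(t)=\sum_uy(u)\psi(tu)$ has norm at most $\|y\|_{X_b}$. The function $g(t)=\sum_uy(u)f(tu)$ satisfies
\[
g(t_1\cdots t_a)=\xi_1(t_1)\cdots\xi_{a-1}(t_{a-1})\zeta(t_a).
\]
Hence $|\langle f,x*y\rangle|=|\langle g,x\rangle|\le\|x\|_{X_a}\|y\|_{X_b}$.
\end{proof}

For a locally compact group, $M_d(G)$ denotes the Banach space of continuous functions in the space $M_d$ of the underlying discrete group \cite{Ba}.

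\begin{thm}
Let $G$ be ${\rm SO}_0(1,n)$, ${\rm SU}(1,n)$ or ${\rm Sp}(1,n)$ with $n\ge2$, or $F_{4(-20)}$. Then $M_d(G)\ne M_{d+1}(G)$ for all $d\ge2$.
\end{thm}

\begin{proof}
Let $K$ be a maximal compact subgroup. The bounded spherical functions are parametrized by a closed strip, and we consider those $\varphi$ whose parameter lies in its interior. Each of them is a coefficient of a uniformly bounded representation (Cowling \cite{Co}, see also \cite{ACD}), so it lies in every $M_d(G)$. By Steenstrup \cite{St}, their Herz--Schur norms $\|\varphi\|_{M_2(G)}$ are unbounded.

The identity $\varphi(s)\varphi(t)=\int_K\varphi(skt)\,dk$ and Lemma \ref{conv} give
\[
|\langle\varphi,x\rangle\langle\varphi,y\rangle|
=\Big|\int_K\langle\varphi,x*\delta_k*y\rangle\,dk\Big|
\le\|\varphi\|_{M_{d+1}(G)}\|x\|_{X_d}\|y\|_{X_2}.
\]
Therefore $\|\varphi\|_{M_{d+1}(G)}\ge\|\varphi\|_{M_2(G)}\|\varphi\|_{M_d(G)}$, and the norms of $M_d(G)$ and $M_{d+1}(G)$ are not equivalent.
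\end{proof}

\end{document}
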